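# The limit in Robbins' problem lies between 2.212 and 2.325

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbins' problem asks for the smallest expected rank obtainable by stopping a sequence of $n$ independent uniform observations. The best lower bound for its limit $V$ has been $1.908$ since 1993. We prove $V>2.212$, and in particular $V>2$. We also give an explicit rule with expected rank below $2.325$, and show that no memoryless rule gets below $2.3259$ in the limit.

## 1. Introduction

Independent uniform variables $U_1,\dots,U_n$ are observed in order, and exactly one must be selected, without recall. The loss is its rank among all $n$ observations, the smallest having rank 1. Let $V_n$ be the minimal expected rank. The central question of Robbins' problem is the value of $V=\lim V_n$; see [3]. It is difficult because the optimal rule depends on the whole history [5, 8].

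**Previous results.** The best published bounds are
$$1.908\le V\le 2.32614 .$$
Bruss and Ferguson [4] obtained the lower bound by solving truncated problems numerically. It is still the bound quoted in the 2026 papers [2, 11]. Assaf and Samuel-Cahn [1] proved $V>1.85$. The upper bound is due to Meier and Sögner [13]. (The figure 2.31301, quoted in [7] from an early version of [13], is not the bound of the published version.)

These bounds leave open whether $V$ exceeds 2. That is the natural benchmark, being the limit in Moser's problem of minimising $n\,\mathbb E U_\tau$.

A *memoryless* rule compares each observation with a deterministic threshold. Let $W$ be the optimal memoryless value in the Poisson model of Section 2. By [8, §4], it is the limit of the optimal memoryless values for finite $n$. It was proved in [1] that $2.295<W<2.327$, and numerically $W\approx2.3266$ [4]. Gnedin [8] showed that $V<W$, without an estimate of the difference.

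**New results.**

**Theorem 1.** $\;2.212<V<2.325$.

**Theorem 2.** $\;W\ge \frac73-\frac1{135}=2.32592\ldots$ Consequently $W-V>0.0009$.

The main result is the lower bound in Theorem 1. It shows that using the entire history improves on memoryless rules by less than five per cent. The interval known to contain $V$ shrinks from length $0.418$ to $0.113$. We do not determine $V$ exactly. The proof also gives $V-V_n=O(\sqrt{\log n/n})$.

**Method.** We do not truncate the rank. We write the expected rank as an integral over the *levels* $x$ crossed by the acceptance threshold. The rejected observations enter this integral through one variable $B_x$ per level, whose mean and variance are explicit. Jensen's inequality then eliminates the unknown rule and leaves an expected logarithm. To bound that logarithm we need a deterministic lower bound on $B_x$, and we obtain one from optimality by induction on the horizon.

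## 2. The Poisson model and monotone thresholds

We use the model of [8]. Let $\Pi$ be a unit-rate Poisson process on $[0,1)\times(0,\infty)$. An atom $(t,x)$ is an observation of value $x$ arriving at time $t$. A rule selects an atom $(\tau,X)$ at a stopping time $\tau$. Its rank $R$ is the number of atoms with value at most $X$. Failure to select has infinite loss. Given the past, the expected rank is
$$1+(1-\tau)X+\#\{\text{earlier atoms with value below }X\}. \tag{1}$$
In Section 5 we verify that $V=\inf\mathbb ER$.

Put $\rho=1-t$. The map $(t',x)\mapsto((t'-t)/\rho,\rho x)$ turns the process after time $t$ into a copy of $\Pi$. We call this *scaling*.

### Threshold processes

Let $\Pi',\Pi''$ be independent copies of $\Pi$. A *threshold process* is a finite, nonnegative, nondecreasing process $(H_t)_{0\le t<1}$, predictable with respect to $\Pi'$, such that
$$F_t:=\int_0^tH_{t'}\,dt'\to\infty\quad\text{a.s. as }t\to1 .$$
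An atom $(t,y)$ of $\Pi'$ is *retained* if $y>H_t$.

Combine the retained atoms with the atoms of $\Pi''$ under the graph of $H$. The resulting point process has Lebesgue compensator in the joint filtration, so it is a unit-rate Poisson process [12, Theorem II.4.8]. We take it as $\Pi$.

Let $(\tau,X)$ be its first atom under the graph. Given $\Pi'$, the time $\tau$ has density $H_te^{-F_t}$, and given also $\tau$, the value $X$ is uniform on $(0,H_\tau)$. By (1), the expected rank of this atom is
$$J(H)=1+\mathbb E\int_0^1e^{-F_t}\Big[\tfrac12(1-t)H_t^2+\sum_y(H_t-y)_+\Big]dt . \tag{2}$$
The sum may be taken over all retained values $y$, since those arriving after time $t$ exceed $H_t$.

### Finite-horizon problems

Fix $L\ge2$, and call an atom a *candidate* if $(1-t)x\le L$. There are infinitely many candidates, but only finitely many before any $t<1$. Scaling preserves candidates. Selecting the first candidate gives expected rank
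$$1+L/2+1/(L^2-1); \tag{3}$$
see [1, 8].

A *history* is a counting measure $\mu$ on $(0,\infty)$ that is finite on bounded sets. Write $\mu(0,x)$ for its number of points below $x$, and $\rho\mu$ for the history with all points multiplied by $\rho$. Define
$$v_k(\mu)=\inf\mathbb E\,[R-1+\mu(0,X)],$$
where the infimum is over rules that select one of the first $k$ candidates. Put $v_0=\infty$. Clearly $v_k(\mu)$ does not decrease if $k$ is decreased, if points are added to $\mu$, or if points of $\mu$ are moved down.

The next lemma is a finite-horizon version of the monotonicity in [8, 9]. The device of ignoring atoms under the threshold comes from [8].

**Lemma 3.** Let $k\ge1$ and let $\mu$ be finite. There is a threshold process $H$ with
$$1+v_k(\mu)=J(H)+\mathbb E\,\mu(0,X),\qquad 1+v_k(0)\le J(H)<\infty .$$
With $\rho=1-t$ and $\sup\emptyset=0$, it satisfies
$$H_t=\sup\big\{x\in(0,L/\rho]:\ \rho x+\nu_t(0,x)\le v_{k-1-j_t}\big(\rho(\nu_t+\delta_x)\big)\big\}. \tag{4}$$
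Here $\nu_t$ consists of $\mu$ and the values of the atoms retained before $t$, and $j_t\le k-1$ is the number of candidates among those atoms.

*Proof.* Apply finite-horizon backward induction [6] at the candidate times. Suppose that $j$ candidates have been rejected and that the accumulated history is $\nu$. By scaling, it is optimal to accept a candidate $(t,x)$ exactly when
$$\rho x+\nu(0,x)\le v_{k-1-j}(\rho(\nu+\delta_x)).$$
The left side increases in $x$ and the right side is nonincreasing in $x$. Thus the acceptable values form an interval starting at 0.

Define $H$ from $\Pi'$ by (4). Non-candidates are always retained, so this is a recursion over the successive candidates, and $H$ is predictable. Once $j_t=k-1$ we have $H_t=L/\rho$, and no further candidate is retained.

To prove monotonicity, let $0<x<H_t$. As long as no new atom with value below $x$ is retained, the left side of the inequality in (4) decreases with time. The right side does not decrease, so the threshold stays at least $x$. The next atom with value below $x$ is therefore not retained. There are finitely many such atoms, so $H_{t'}\ge x$ for all $t'>t$.

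Before $\tau$, the atoms of $\Pi$ are exactly the retained atoms. Hence the optimal rule applied to $\Pi$ selects $(\tau,X)$. It stops almost surely, so $F_t\to\infty$ almost surely. The displayed relations follow, with finiteness coming from (3). ∎

## 3. The expected rank as an integral over levels

Let $H$ be any threshold process. For $x>0$, let $\Sigma_x$ be the sum of the retained values below $x$, and put
$$T_x=\int_0^1\mathbf 1(H_t<x)\,dt,\qquad \sigma_x=F_{T_x},\qquad S_x=e^{-\sigma_x},$$
$$B_x=\Sigma_x+\int_0^xy(1-T_y)\,dy .$$
Thus $T_x$ is the time at which the threshold reaches $x$, and $S_x=\mathbb P(H_\tau\ge x\mid\Pi')$.

The variable $B_x-x^2/2$ is the compensated Poisson integral of the predictable function $y\mathbf 1(H_t<y<x)$. The isometry for such integrals gives
$$\mathbb EB_x=\frac{x^2}2,\qquad \operatorname{Var}B_x=\frac13\,\mathbb E\int_0^1(x^3-H_t^3)_+\,dt . \tag{5}$$
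Since $\sigma_x=\int_0^1H_t\mathbf 1(H_t<x)\,dt$, Fubini's theorem gives
$$\int_0^\infty\sigma_x\frac{dx}{x^2}\le1,\qquad \mathbb E\frac1{H_\tau}=\mathbb E\int_0^\infty(1-S_x)\frac{dx}{x^2}. \tag{6}$$

**Lemma 4 (level formula).** We have
$$J(H)=\mathbb E\int_0^\infty S_xB_x\frac{dx}{x^2}+\mathbb E\,\Theta ,$$
where
$$\Theta=\frac12\iint_{t'<t}H_{t'}^2e^{-F_t}\,dt'\,dt=\frac12\iint_{y<x}\Big[S_y-S_x-S_x\log\frac{S_y}{S_x}\Big]\frac{dy\,dx}{x^2}. \tag{7}$$

*Proof.* Fix $t$ and put $h=H_t$. Since $h\int_y^hyx^{-2}dx=h-y$,
$$h\int_0^hB_x\frac{dx}{x^2}=\sum_y(h-y)_++\frac{h^2}2-\int_0^h(h-y)T_y\,dy .$$
By monotonicity of $H$, the last integral equals
$$\frac12\int_0^t(h-H_{t'})^2dt'=\frac{th^2}2-hF_t+\frac12\int_0^tH_{t'}^2\,dt'.$$
Therefore
$$hF_t+\frac{(1-t)h^2}2+\sum_y(h-y)_+=h\int_0^hB_x\frac{dx}{x^2}+\frac12\int_0^tH_{t'}^2\,dt'.$$
Multiply by $e^{-F_t}$ and integrate over $t$. We have $\int H_tF_te^{-F_t}dt=1$ and $\int H_te^{-F_t}\mathbf 1(H_t\ge x)\,dt=S_x$. Comparison with (2) proves the formula with the first expression for $\Theta$.

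For the second expression, note that where $H_{t'}>0$,
$$H_{t'}^2\,dt'\,dt=\frac{H_{t'}}{H_t}\,dF_{t'}\,dF_t,\qquad \frac{H_{t'}}{H_t}=\iint\mathbf 1(y\le H_{t'})\,\mathbf 1(H_t<x)\frac{dy\,dx}{x^2}.$$
For fixed $y<x$, the integral over $t'<t$ is then $\int_{\sigma_y}^{\sigma_x}(u-\sigma_y)e^{-u}du$. This is the bracket in (7). ∎

## 4. The lower bound

### 4.1 Two inequalities

**Lemma 5.** If a random variable $Z\ge a>0$ has mean $Q$, then
$$\mathbb E\log Z\ge\log Q-\frac{\operatorname{Var}Z}{\sqrt{3aQ^3}} .$$

*Proof.* The function $f(u)=(u^2-1)^2/(\sqrt3\,u)-u^2+1+2\log u$ satisfies $f(1)=0$ and
$$f'(u)=\frac{(u^2-1)(\sqrt3\,u-1)^2}{\sqrt3\,u^2}.$$
So $f\ge0$. Equivalently, $\log y\ge y-1-(y-1)^2/\sqrt{3y}$ for all $y>0$. Put $y=Z/Q\ge a/Q$ and take expectations. ∎

**Lemma 6.** Every threshold process satisfies $J(H)\ge4\,\mathbb E[1/H_\tau]$.

*Proof.* By Lemma 4, $\Theta\ge0$, (6), and the inequality $e^u\ge1+u$,
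$$\begin{aligned}J(H)-4\,\mathbb E\frac1{H_\tau}&\ge\mathbb E\int_0^\infty\big[e^{-\sigma_x}(B_x+4)-4+4\sigma_x\big]\frac{dx}{x^2}-4\\&\ge4\int_0^\infty\mathbb E\log\Big(1+\frac{B_x}4\Big)\frac{dx}{x^2}-4 .\end{aligned}$$
The variable $1+B_x/4$ is at least 1. By (5), it has mean $1+x^2/8$ and variance at most $x^3/48$. Lemma 5 bounds the last expression below by
$$4\int_0^\infty\log\Big(1+\frac{x^2}8\Big)\frac{dx}{x^2}-\frac1{12\sqrt3}\int_0^\infty\frac{x\,dx}{(1+x^2/8)^{3/2}}-4=\pi\sqrt2-\frac2{3\sqrt3}-4>0 .\qquad∎$$

**Corollary 7.** Suppose that $1+v_k(0)\ge11/5$. If $\mu$ has $j$ points, with sum $a\le4$, then
$$v_k(\mu)\ge j-1+\tfrac{11}5\big(1-\tfrac a4\big).$$

*Proof.* This is trivial for $k=0$. Otherwise take $H$ from Lemma 3. For each point $z$ of $\mu$ we have $\mathbb P(X>z)\ge1-z\,\mathbb E[1/H_\tau]$. By Lemma 6,
$$1+v_k(\mu)\ge J(H)+j-a\,\mathbb E[1/H_\tau]\ge j+J(H)(1-a/4).$$
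Finally, $J(H)\ge1+v_k(0)\ge 11/5$. ∎

### 4.2 The main estimate

**Proposition 8.** For all $L\ge2$ and $k\ge0$, we have $1+v_k(0)\ge2.2121$.

*Proof.* We use induction on $k$, starting from $v_0=\infty$. Let $k\ge1$ and assume the claim for all smaller indices. Take $H$ from Lemma 3 with $\mu=0$, so that $J(H)=1+v_k(0)$. Throughout the proof,
$$b=4/3 .$$

**Step 1. Optimality keeps $B_x$ away from zero.** We claim that
$$H_0>b,\qquad B_x\ge bx-b^2/2\quad(x\ge b). \tag{8}$$

Fix $t$ and $x$, and put $\rho=1-t$. Suppose that $j$ atoms below $x$ have been retained before $t$, and that their values have sum $\Sigma$. Assume that
$$\rho(31x+11\Sigma)\le44 .$$
Then $\rho(x+\Sigma)\le4$ and $\rho x<L$. Discard the points of $\nu_t$ that are not below $x$, and apply Corollary 7 using the induction hypothesis. This gives
$$v_{k-1-j_t}\big(\rho(\nu_t+\delta_x)\big)\ge j+\tfrac{11}5\Big(1-\frac{\rho(x+\Sigma)}4\Big)\ge j+\rho x .$$
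So $H_t\ge x$ by (4).

At $t=0$ this yields $H_0\ge44/31>b$. Since always $\Sigma\le\Sigma_x$, it also yields
$$1-T_y\ge\min\Big(1,\frac{44}{31y+11\Sigma_y}\Big)\qquad(y>0).$$
For $y\le x$ we have $\Sigma_y\le\Sigma_x$, and hence
$$y(1-T_y)\ge\min(y,b)-\Big(b-\frac{44y}{31y+11\Sigma_x}\Big)_+ .$$
The subtracted term vanishes for $y\ge\frac{11}2\Sigma_x$. Its integral over $(0,\infty)$ is
$$\Big(\frac{484}{961}\log\frac{33}2-\frac{44}{93}\Big)\Sigma_x=(0.938\ldots)\,\Sigma_x\le\Sigma_x .$$
Thus $B_x\ge\int_0^x\min(y,b)\,dy$, which proves (8).

**Step 2. A linear lower bound for $\Theta$.** For any $\theta>0$, the inequality $\log u\le u-1$ with $u=\theta S_y/S_x$ gives
$$S_y-S_x-S_x\log(S_y/S_x)\ge(1-\theta)S_y+S_x\log\theta .$$
Choose $\theta=\big(\max(y,b)/\max(x,b)\big)^b$. Then
$$\int_y^\infty(1-\theta)\frac{dx}{x^2}=\frac4{7\max(y,b)},\qquad\int_0^x\log\theta\,dy=-b(x-b)_+ .$$
For $x\le b$ we have $S_x=1$ and $B_x=x^2/2$, by (8). Also $\int_b^\infty S_x\,dx/x<\infty$ almost surely, by (8) and $J(H)<\infty$. We may therefore integrate the two terms separately in (7), obtaining
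$$\Theta\ge\frac27+\int_b^\infty S_x\Big(\frac89-\frac{8x}{21}\Big)\frac{dx}{x^2}.$$

Substitute $s=b/x\in(0,1)$, and write
$$\sigma(s)=\sigma_x,\qquad Z(s)=\frac{2B_x}{x^2}+s^2-\frac47s .$$
The levels $x\le b$ contribute $2/3$ to the integral in Lemma 4. Hence
$$J(H)\ge\frac{20}{21}+\frac23\,\mathbb E\int_0^1e^{-\sigma(s)}Z(s)\frac{ds}{s^2}. \tag{9}$$
From (5), (6) and (8),
$$\mathbb EZ(s)=Q(s):=1-\frac47s+s^2\ge\frac{45}{49},\qquad Z(s)\ge\frac{10}7s,\qquad\int_0^1\sigma(s)\,ds\le\frac43 . \tag{10}$$

**Step 3. The variance in terms of $\sigma$.** Put $r_t=b/H_t\in(0,1)$. Then (5) and the definition of $\sigma$ read
$$\operatorname{Var}Z(s)=\mathbb E\int_0^1s\Big(1-\frac{s^3}{r_t^3}\Big)_+dt,\qquad\sigma(s)=\int_0^1\frac b{r_t}\mathbf 1(s<r_t)\,dt .$$
Integrating in $s$ gives
$$\int_0^1s^{-1/2}\operatorname{Var}Z(s)\,ds=\frac49\,\mathbb E\int_0^1r_t^{3/2}dt=\frac56\,\mathbb E\int_0^1s^{3/2}\sigma(s)\,ds . \tag{11}$$
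Since $\frac7{30}(\frac{49}{45})^3<(\frac{11}{20})^2$, Lemma 5 and (10) give
$$\mathbb E\log Z(s)\ge\log Q(s)-\tfrac{11}{20}s^{-1/2}\operatorname{Var}Z(s). \tag{12}$$

Define
$$g(s)=1-\tfrac{11}{24}s^{3/2},\qquad\text{so that}\quad\int_0^1g=\tfrac{49}{60}.$$
We have $0<g\le1$ and $\frac{11}{20}\cdot\frac56=\frac{11}{24}$. Therefore (11) and (12) imply
$$\mathbb E\int_0^1g\log Z\ge\int_0^1g\log Q-\mathbb E\int_0^1(1-g)\sigma .$$
Subtract $\mathbb E\int g\sigma$ from both sides and use (10):
$$\mathbb E\int_0^1g\,(\log Z-\sigma)\ge\int_0^1g\log Q-\frac43 . \tag{13}$$
The right side no longer depends on the rule.

**Step 4. Jensen's inequality.** Apply Jensen's inequality in (9), with respect to the probability measure $\frac{60}{49}g(s)\,ds\,d\mathbb P$. By (13),
$$J(H)\ge\frac{20}{21}+\frac{49}{90}\exp\Big\{\frac{60}{49}\Big(I-\frac43\Big)\Big\},\qquad I=\int_0^1g\log\frac{Q}{s^2g}\,ds . \tag{14}$$

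It remains to estimate the three parts of $I$. First,
$$-2\int_0^1g\log s\,ds=\frac{139}{75}>1.8533 .$$

Second, the power series shows that $-(1-u)\log(1-u)\ge u-u^2/2-u^3/4$ for $0\le u\le\frac12$. Thus
$$-\int_0^1g\log g\ge\frac{11}{60}-\frac18\Big(\frac{11}{24}\Big)^2-\frac1{22}\Big(\frac{11}{24}\Big)^3>0.1526 .$$

Third, for $u=Q-1\ge-\frac4{49}$ we have $u-\log(1+u)=\int_0^u\frac{w\,dw}{1+w}\le\frac{49}{90}u^2$. Moreover,
$$\int_0^1gu=\frac{109}{5292},\qquad\int_0^1gu^2=\frac{17}{735}-\frac{11}{24}\Big(\frac2{13}-\frac{16}{77}+\frac{32}{441}\Big)<0.0146 .$$
Hence $\int_0^1g\log Q>0.0126$.

Altogether $I>2.0185$, and (14) gives
$$J(H)>\tfrac{20}{21}+\tfrac{49}{90}e^{0.8389}>2.2121 .$$
This completes the induction. ∎

## 5. Passage to $n$ observations

Let $V^{\mathrm P}=\inf\mathbb ER$ in the Poisson model. The equality $V=V^{\mathrm P}$ is in [8]. We prove a quantitative form that also covers the finite-horizon problems of Section 2.

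**Proposition 9.** For all large $n$ there is an $L=L(n)$ such that
$$V_n\le V^{\mathrm P}\le\inf_k\,(1+v_k(0))\le V_n+O\big(\sqrt{\log n/n}\big).$$

*Proof.* The first inequality is the argument of [8]. Divide time into $n$ equal slots. The slot minima are independent and have the same continuous distribution. Given a Poisson rule, select the minimum of the slot in which it stops. This is a randomised rule for $n$ observations, and its rank is no larger. The second inequality is trivial.

For the third, let $U^*$ be the value selected by an optimal rule for $n$ observations. We first show that $\mathbb EU^*=O(1/n)$, which is known from [10]. The order statistics satisfy
$$\mathbb P(nU_{(j)}>2j+y)\le(2/e)^je^{-y/2}\qquad(y\ge0).$$
This is Markov's inequality for $2^{-N}$, where $N$ counts the observations below $(2j+y)/n$. Summing and integrating gives $\mathbb E\max_j(nU_{(j)}-2j)_+<6$. Hence $n\,\mathbb EU^*\le2V_n+6$, which is bounded by the first inequality and (3).

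Put $t_0=1-1/n$, and define $L$ by $t_0L=n+4\sqrt{n\log n}$. Apply the optimal $n$-observation rule to the successive atoms in $[0,t_0]\times(0,L)$, with their values divided by $L$. If it has not stopped by time $t_0$, take the first candidate after $t_0$. Let $\tau_1$ be the arrival time of that candidate.

This rule always selects a candidate. Every candidate arriving by time $\tau_1$ has rank at most
$$R^*=\frac L{1-\tau_1}\,\sup_{x\ge1}\frac{\Pi([0,1)\times(0,x])}x .$$
The supremum has finite moments of all orders, and $\mathbb P((1-\tau_1)^{-1}>nu)=u^{-L}$ for $u\ge1$. Hölder's inequality gives $\|R^*\|_2=O(n^2)$.

For large $n$, the probability that the box contains fewer than $n$ atoms is at most $n^{-6}$. By Cauchy–Schwarz, this event contributes $O(1/n)$ to the expected rank.

On the complementary event, the rank exceeds that in the $n$-observation problem only through the further atoms with value below $L$. Let $K$ be the total number of atoms with value below $L$. It is Poisson with mean $L$, and the values are independent of the arrival times. Thus
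$$\mathbb ER\le V_n+\mathbb E(K-n)_+\,\mathbb EU^*+O(1/n)=V_n+O\big(\sqrt{\log n/n}\big).$$

Finally, force the rule to stop at the $k$-th candidate if it has not stopped earlier. As $k\to\infty$ the expected rank converges to $\mathbb ER$, by domination with $R^*$. ∎

Propositions 8 and 9 give $V=V^{\mathrm P}\ge2.2121$. This proves the lower bound in Theorem 1 and the stated rate of convergence.

## 6. Memoryless rules: proof of Theorem 2

A memoryless rule with finite expected rank is given by a deterministic threshold process $H$. As shown in [8, Lemma 1], nothing is lost by requiring the threshold to be nondecreasing.

Let $h(u)$ be the threshold at the time when $F_t=u$. Then $\int_0^\infty du/h(u)\le1$. Lemma 4 and (5) give
$$J(H)=\frac12\int_0^\infty e^{-u}h(u)\,du+\frac12\iint_{u'<u}e^{-u}\frac{h(u')}{h(u)}\,du'\,du .$$
Write $r=e^{-u/2}$ and $h=2e^{\eta}/r$. The constraint becomes $\int_0^1e^{-\eta}dr\le1$. The first term of $J(H)$ is therefore
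$$2\int_0^1e^\eta dr\ge2\int_0^1(e^\eta+e^{-\eta})\,dr-2\ge2+2\int_0^1\eta^2dr .$$
In the second term, use $e^{\eta(u')-\eta(u)}\ge1+\eta(u')-\eta(u)$. Integrating shows that this term is at least
$$\frac13+2\int_0^1r\Big(r-\frac23\Big)\eta\,dr .$$
Completing the square,
$$J(H)\ge\frac73-\frac12\int_0^1r^2\Big(r-\frac23\Big)^2dr=\frac73-\frac1{135}.$$
The bound on $W-V$ follows from the upper bound proved next. ∎

## 7. A rule with expected rank below 2.325

The rule that takes the first atom under the hyperbola $2/(1-t)$ has expected rank $7/3$, by (3). Its selected atom has density $(1-t)^2$ under the hyperbola. Hence $G(z)=\mathbb P(X>z)$ satisfies
$$G(z)=1-z/3\quad(z\le2),\qquad\int_2^\infty G=2/3 .$$
We make one step of policy improvement.

> **Rule.** Let $(t,x)$ be the first atom under the hyperbola. Put $h=2/(1-t)$, and let $\Sigma$ be the sum of the earlier values below $x$. Suppose that no earlier value lies in $(x,h)$ and that
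> $$8x+2\Sigma>5h+h^2 .$$
> Then reject this atom and take the next atom under the hyperbola. Otherwise accept it.

The pair $(h,x)$ has density $8h^{-4}$ on $\{h>2,\ 0<x<h\}$. Given this pair, the earlier values form a Poisson process. Its intensity is $(1-2/y)_+$ for $y<h$, and $t$ for $y>h$.

Suppose that $j$ earlier values lie below $x$ and none lies in $(x,h)$. Put $\rho=2/h$. Accepting has expected rank $1+\rho x+j$. By scaling, and after averaging over the values above $h$, rejecting has expected rank
$$\frac73+\Big(j-\frac{\rho\Sigma}3\Big)+\Big(1-\frac{\rho x}3\Big)+\frac{h-2}3 .$$
Rejection therefore saves
$$\frac{8x+2\Sigma-5h-h^2}{3h}.$$
The rule has expected rank $\frac73-\Gamma_0-\Gamma_1$, where $\Gamma_0$ and $\Gamma_1$ are the expected savings from the cases $j=0$ and $j\ge1$.

**The case $j=0$.** The probability that there is no earlier value below $h$ is $e^{2-h}h^2/4$. Integrating over $x$ and applying Jensen's inequality gives
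$$\Gamma_0=\frac1{24}\int_2^3(3-h)^2\frac{e^{2-h}}h\,dh\ge\frac{e^{-1/4}}{162}>0.0048 .$$

**The case $j\ge1$.** Here $x>2$. Put
$$u=h-x,\qquad c=2x+5,\qquad A=3-x+2\Sigma/x .$$
The interval $(x,h)$ is empty with probability $e^{-u}(h/x)^2$. Therefore
$$\Gamma_1=\frac83\int_2^\infty x^{-5}\,\mathbb E\Big[\int_0^\infty\Big(1+\frac ux\Big)^{-3}e^{-u}\big(xA-u(c+u)\big)_+du\,;\ j\ge1\Big]dx .$$

Substitute $x\xi=u(c+u)$. Then $u\le x\xi/c$ and $du/d\xi\ge(x/c)e^{-2u/c}$. Also $(1+u/x)^{-3}\ge e^{-3u/x}$, and
$$\Big(1+\frac3x+\frac2c\Big)\frac xc=\frac{2x^2+13x+15}{(2x+5)^2}\le\frac58 .$$
The inner integral is thus at least $(x^2/c)\psi(A)$, where
$$\psi(a)=\int_0^\infty(a-\xi)_+e^{-5\xi/8}d\xi=\frac{64}{25}\Big(e^{-5a_+/8}-1+\frac{5a_+}8\Big).$$
This function is nonnegative, nondecreasing and convex. With $r=2/x$ we obtain
$$\Gamma_1\ge\frac23\int_0^1w(r)\,\mathbb E[\psi(A);\,j\ge1]\,dr,\qquad w(r)=\frac{r^2}{4+5r}. \tag{15}$$

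The variable $A$ equals $2r-1$ plus the centred sum of the points of a Poisson process on $(0,2)$. That process has intensity $(1/r-2/z)_+$, and $j$ is its number of points. For $r\le q<1$ it splits into two independent Poisson processes, one of which has intensity $(1/q-2/z)_+$. For this part, the expected number of points and their expected sum are
$$\lambda_q=2/q-2+2\log q,\qquad m_q=2(1-q)^2/q .$$
Condition on its number of points and apply Jensen's inequality:
$$\mathbb E[\psi(A);\,j\ge1]\ge\varphi_q(r):=\sum_{i=1}^8e^{-\lambda_q}\frac{\lambda_q^i}{i!}\,\psi\Big(2r-1-m_q+\frac{i\,m_q}{\lambda_q}\Big).$$

Both $w$ and $\varphi_q$ are nonnegative, nondecreasing and convex, so their product is convex. Its integral over $[q-0.1,\,q]$ is therefore at least $0.1$ times its value at the midpoint. The last two columns below are lower bounds, obtained by direct substitution.

| $q$ | $\lambda_q$ | $m_q$ | $w(q-0.05)$ | $\varphi_q(q-0.05)$ |
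|---|---|---|---|---|
| 0.9 | 0.011501 | 0.022222 | 0.0875 | 0.024 |
| 0.8 | 0.053713 | 0.1 | 0.0725 | 0.090 |
| 0.7 | 0.143793 | 0.257143 | 0.0582 | 0.180 |
| 0.6 | 0.311682 | 0.533333 | 0.0448 | 0.255 |
| 0.5 | 0.613706 | 1 | 0.0324 | 0.300 |
| 0.4 | 1.167419 | 1.8 | 0.0213 | 0.395 |
| 0.3 | 2.258721 | 3.266667 | 0.0119 | 0.520 |

The products of the last two columns sum to more than $0.054$. By (15), $\Gamma_1>0.054/15=0.0036$. Hence
$$V=V^{\mathrm P}<\tfrac73-0.0048-0.0036<2.325 .$$
This completes the proof of Theorem 1. ∎

## References

1. D. Assaf and E. Samuel-Cahn, The secretary problem: minimizing the expected rank with i.i.d. random variables, *Adv. Appl. Probab.* 28 (1996), 828–852.
2. L. Brice, F. T. Bruss, A. Majumdar and J.-F. Raskin, Algorithms for Robbins' problem using Markov decision processes, arXiv:2608.27419.
3. F. T. Bruss, What is known about Robbins' problem?, *J. Appl. Probab.* 42 (2005), 108–120.
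4. F. T. Bruss and T. S. Ferguson, Minimizing the expected rank with full information, *J. Appl. Probab.* 30 (1993), 616–626.
5. F. T. Bruss and T. S. Ferguson, Half-prophets and Robbins' problem of minimizing the expected rank, *Lecture Notes in Statistics* 114, Springer, 1996, 1–17.
6. Y. S. Chow, H. Robbins and D. Siegmund, *Great Expectations: The Theory of Optimal Stopping*, Houghton Mifflin, 1971.
7. R. Dendievel and Y. Swan, One step further: an explicit solution to Robbins' problem when $n=4$, *Mathematica Applicanda* 44 (2016), 135–148.
8. A. V. Gnedin, Optimal stopping with rank-dependent loss, *J. Appl. Probab.* 44 (2007), 996–1011; arXiv:0705.2976.
9. A. Gnedin and M. C. S. Carreira, Low-dimensional optimal stopping with rank-dependent loss, arXiv:2611.24713.
10. A. Gnedin and A. Iksanov, Moments of random sums and Robbins' problem of optimal stopping, arXiv:1107.3315.
11. A. Goldenshluger and Y. Malinovsky, On optimal stopping problems with full information and rank-dependent reward, arXiv:2610.33701.
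12. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
13. M. Meier and L. Sögner, A new strategy for Robbins' problem of optimal stopping, *J. Appl. Probab.* 54 (2017), 331–336.
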